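\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\textrm{\textsc{CAT}}}
\newcommand{\link}{\textrm{\textsc{link}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Zariski decompositions force non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sufficient condition for a piecewise spherical complex to be
$\cat(1)$ which is valid in every dimension, allows arbitrarily short
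edges, and can be checked by linear programming. The complex is placed
in a vector space with a bilinear form of arbitrary signature, and the
condition asks that the cone it spans admit decompositions like
Zariski's decomposition of a divisor on a surface. Moussong's lemma
and the theorem of Hodgson--Rivin and Charney--Davis on polar duals of
hyperbolic polyhedra both follow. They are the two extreme cases of an
explicit family of $\cat(1)$ complexes built from a convex polytope and
a symmetric matrix.
\end{abstract}

\maketitle
\tableofcontents

This article shows that the absence of short closed geodesics in a
piecewise spherical complex can be certified by linear algebra, with no
search for geodesics. Let $V$ be a real vector space with a symmetric
bilinear form, and let $X\subset V$ be a finite fan of polyhedral cones
on each of which the form is positive definite. Call a vector $c$
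\emph{nef} if $\ip{c}{z}\le 0$ for all $z\in X$. We say that $X$ is a
\emph{Zariski fan} when the following conditions hold.
\begin{itemize}
\item[(Z1)] If $x$ and $x'$ are distinct points of $X$, then
$\ip{x-x'}{x-x'}>0$.
\item[(Z2)] Every vector in the convex hull of $X$ can be written as
$x+c$ with $x\in X$, with $c$ nef, and with $\ip{x}{c}=0$.
\item[(Z3)] Any two vectors $c$ and $c'$ which occur in such
decompositions, equal or not, satisfy $\ip{c}{c'}\le 0$.
\end{itemize}
The unit vectors in $X$ form a piecewise spherical complex, its
\emph{link}. Our main result is the following.

\begin{thmA}
Every Zariski fan is $\cat(0)$ in its intrinsic metric, and its link is
$\cat(1)$. Whether a given fan is a Zariski fan can be decided by
linear programming.
\end{thmA}

Nothing is assumed about the dimension, the signature of the form, or
the lengths of the edges. To apply Theorem~A, however, one needs a
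supply of Zariski fans, and the second half of the article provides
one. Let $P\subset\R^d$ be a convex polytope which has the origin in its
interior and lies in the ball of radius $R$ about the origin. For a
proper face $\Phi$ of $P$, let $h(\Phi)$ be the greatest distance from
the origin to a supporting hyperplane of $P$ containing $\Phi$, and put
$h(P)=0$. Let $G=(g_{jk})$ be a symmetric $m\times m$ matrix and let
$\Delta$ be the simplex with vertices $1,\dots,m$.

\begin{thmB}
Suppose that $g_{jk}\le -R^2$ whenever $j\ne k$. Let $N(P,G)$ be the
complex of those faces $\Phi\times J$ of $P\times\Delta$ for which the
matrix $\bigl(g_{jk}+h(\Phi)^2\bigr)_{j,k\in J}$ is positive definite.
Realize each of them as the spherical polytope spanned by vectors
$(p,j)$ with inner products $\ip{(p,j)}{(p',k)}=p\cdot p'+g_{jk}$. Then
$N(P,G)$ is $\cat(1)$.
\end{thmB}

The two extreme cases of Theorem~B are well known. When $P$ is a point
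it is Moussong's lemma \cite{Mo}, which includes Gromov's flag
condition \cite{Gr}. When $G=(-1)$ it says that the polar dual of a
convex hyperbolic polyhedron is $\cat(1)$, as was proved by Hodgson and
Rivin \cite{HoRi} in dimension three and by Charney and Davis
\cite{ChDa} in general. These two results were originally obtained by
quite different methods.

The nearest relative of Theorem~A is the fact that a convex spacelike
hypersurface in Minkowski space is $\cat(0)$. See \cite{ChDaMo} for the
polyhedral case, and \cite[\S4]{LePe} for a proof by smoothing and a
reference to earlier work of Milka. There the form has a single
negative square and the sign of the curvature comes from the Gauss
equation. A Zariski fan may branch and may have large codimension, so
we argue differently. We show that wherever a geodesic bends in $V$,
its change of velocity is one of the vectors in (Z3). We then prove an
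identity which relates the length of a closed polygon to the inner
products of its changes of velocity. It takes the place of Fenchel's
theorem on total curvature, which is the tool used in \cite{HoRi}.

We should also say what is not proved here. Elder and McCammond
\cite{ElMc} showed that the $\cat(0)$ condition for finite complexes is
decidable by real algebraic geometry, and they asked for a direct
geometric algorithm in dimensions above three. Theorem~A is a direct
test in all dimensions, but it is only a sufficient condition and it
requires a choice of bilinear form, so their question remains open. We
have also not been able to extend the method to the conjecture of
Brady and McCammond \cite{BrMc} on noncrossing partitions, which would
imply that all braid groups are $\cat(0)$.

\vspace{1em}
\noindent\textbf{Overview of the Sections}\\
Section~\ref{sec:poly} fixes notation and lists the standard facts that
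we use. Section~\ref{sec:zariski} studies the retraction defined by
(Z2) and uses it to bound distances. Sections~\ref{sec:geos}
and~\ref{sec:polygons} contain the two main steps: the description of
how geodesics bend, and the identity for closed polygons.

Section~\ref{sec:family} verifies (Z1)--(Z3) for the complexes
$N(P,G)$. Theorems~A and~B are assembled in Section~\ref{sec:main},
where we also treat closed geodesics of length exactly $2\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polyhedral geometry}\label{sec:poly}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Our reference for metric complexes and comparison geometry is
\cite{BrHa}. Spherical complexes are allowed to be disconnected, with
distinct components at infinite distance. A \emph{closed geodesic} is a
locally isometric map of a circle.

\begin{conv}[Forms]
Throughout, $V$ is a finite-dimensional real vector space with a
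symmetric bilinear form $\ip{\cdot}{\cdot}$, which may be indefinite or
degenerate. We write $q(v)=\ip{v}{v}$. If the form is positive definite
on the span of a set $\sigma$, then $V$ is the direct sum of this span
and its orthogonal complement, and $\rho_\sigma$ denotes the projection
onto the span.
\end{conv}

\begin{defn}[Fans]
A \emph{fan} in $V$ is a finite collection of pointed polyhedral cones
which is closed under passing to faces, in which any two cones meet in
a common face, and such that the form is positive definite on the span
of each cone. We use the same letter $X$ for a fan and for the union of
its cones. Each cone is Euclidean, so $X$ has an intrinsic metric $d$.
The \emph{link} of $X$ is the piecewise spherical complex
$L(X)=\{x\in X: q(x)=1\}$, and $(X,d)$ is the Euclidean cone over
$L(X)$. For a cone $\sigma$ of $X$ we write $\link(\sigma,X)$ for the
complex of unit vectors orthogonal to $\sigma$ which point from the
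interior of $\sigma$ into $X$. Thus $\link(\{0\},X)=L(X)$, and the other
complexes $\link(\sigma,X)$ are the links of the cells of $L(X)$.
\end{defn}

The following facts are proved in Chapters I.5, I.7, II.3 and II.5 of
\cite{BrHa}. The third and fourth are forms of Gromov's link condition.

\begin{thm}\label{thm:standard}
Let $X$ be a fan.
\begin{enumerate}
\item Geodesic segments in $X$, and closed geodesics in the complexes
$\link(\sigma,X)$, are finite concatenations of segments each of which
lies in one cell.
\item If $p$ is a relative interior point of a cone $\sigma$, then
$(a,b)\mapsto p+a+b$ is an isometry from a neighborhood of the origin in
the product of the span of $\sigma$ with the cone over
$\link(\sigma,X)$ onto a neighborhood of $p$ in $X$.
\item The space $X$ is $\cat(0)$ if and only if $L(X)$ is $\cat(1)$, and
this holds if and only if no complex $\link(\sigma,X)$, including
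$L(X)$ itself, contains a closed geodesic shorter than $2\pi$.
\item A complex built from finitely many isometry types of cells of
curvature $\kappa$ is locally $\cat(\kappa)$ if and only if all of its
vertex links are $\cat(1)$.
\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zariski decompositions}\label{sec:zariski}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we show that (Z1) and (Z2) define a piecewise linear
retraction from the convex hull of $X$ onto $X$. The terminology comes
from algebraic surfaces. Zariski \cite{Za} wrote every effective
divisor as the orthogonal sum of a nef divisor and an effective divisor
whose support is negative definite. Our form corresponds to the
negative of the intersection form.

\begin{defn}[Decompositions]\label{def:decomp}
Let $X$ be a fan and let $K$ be its convex hull, which is a polyhedral
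cone. A \emph{Zariski decomposition} of $y\in K$ is an expression
$y=x+c$ in which $x\in X$, $c$ is nef, and $\ip{x}{c}=0$. We call $c$ a
\emph{nef part}. A non-negative multiple of a nef part is a nef part.
For each cone $\sigma$ of $X$ put
\[
K_\sigma=\{y\in K:\ \rho_\sigma y\in\sigma
\text{ and } y-\rho_\sigma y \text{ is nef}\}.
\]
Since a vector is nef as soon as it has non-positive product with each
ray of $X$, the set $K_\sigma$ is a closed polyhedral cone.
\end{defn}

\begin{lem}\label{lem:pieces}
The Zariski decompositions of $y\in K$ are exactly the expressions
$y=\rho_\sigma y+(y-\rho_\sigma y)$ with $y\in K_\sigma$. If {\rm(Z1)}
holds, then $y$ has at most one Zariski decomposition.
\end{lem}

\begin{proof}
Each of these expressions is a Zariski decomposition. Conversely, let
$y=x+c$ be one, and let $\sigma$ be the cone which has $x$ in its
relative interior. The linear function $\ip{c}{\cdot}$ is non-positive
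on $\sigma$ and vanishes at $x$, so it vanishes on $\sigma$. Hence
$x=\rho_\sigma y$ and $y\in K_\sigma$.

If $x+c=x'+c'$ are two Zariski decompositions, then
\[
q(x-x')=\ip{c'-c}{x-x'}=\ip{c'}{x}+\ip{c}{x'}\le 0,
\]
and (Z1) gives $x=x'$.
\end{proof}

\begin{lem}\label{lem:distance}
If every vector of $K$ has exactly one Zariski decomposition, then
$d(x,x')^2\le q(x-x')$ for all $x,x'\in X$.
\end{lem}

\begin{proof}
Let $r:K\to X$ send a vector to the first term of its decomposition.
Then $r$ is the identity on $X$, and by Lemma~\ref{lem:pieces} it
agrees with $\rho_\sigma$ on each of the finitely many closed convex
sets $K_\sigma$, which cover $K$. Put $v=x'-x$ and
$\alpha(t)=r(x+tv)$ for $0\le t\le 1$. This is a piecewise linear path
in $X$ from $x$ to $x'$. On each piece $\alpha'=\rho_\sigma v$ for some
$\sigma$, so that $q(\alpha')=\ip{v}{\alpha'}$. By the Cauchy--Schwarz
inequality,
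\[
d(x,x')^2\le\int_0^1 q(\alpha')\,dt
=\ip{v}{\alpha(1)-\alpha(0)}=q(v).\qedhere
\]
\end{proof}

Although (Z1) and (Z3) look quadratic, only linear inequalities and
finitely many inner products are needed to test them.

\begin{lem}\label{lem:test}
A fan $X$ is a Zariski fan if and only if
\begin{enumerate}
\item the cones $K_\sigma$ cover $K$;
\item the maps $\rho_\sigma$ and $\rho_{\sigma'}$ agree on
$K_\sigma\cap K_{\sigma'}$ for all $\sigma$ and $\sigma'$; and
\item the vectors $y-\rho_\sigma y$, where $\sigma$ runs over the cones
of $X$ and $y$ over a finite generating set of $K_\sigma$, have
non-positive products with each other and with themselves.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pieces}, (1) is a restatement of (Z2), and by
bilinearity (3) is a restatement of (Z3). Condition (2) says that
decompositions are unique. It follows from (Z1) by
Lemma~\ref{lem:pieces}, and together with (1) it implies (Z1) by
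Lemma~\ref{lem:distance}.
\end{proof}

\begin{rem}[Two sources of (Z3)]
Condition (Z3) holds whenever all nef parts belong to $K$, as happens
for divisors. It also holds whenever the form is Lorentzian and all nef
parts lie in the closed future cone. The first reason accounts for
Moussong's lemma and the second for polar duals.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local geodesics}\label{sec:geos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A geodesic of $X$ is usually a broken line when it is viewed in $V$. In
this section we determine the directions in which it can bend. No
curvature bound is used, and there is no restriction on the
codimension of the cone in which the bend occurs.

\begin{defn}[Turning vectors]
If $\gamma$ is a continuous, piecewise smooth curve in $V$, then its
\emph{turning vector} at $s$ is $\gamma'(s^+)-\gamma'(s^-)$.
\end{defn}

\begin{lem}\label{lem:turn}
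Let $X$ be a fan which satisfies {\rm(Z1)} and {\rm(Z2)}. Every turning
vector of a constant speed local geodesic in $X$ is a nef part.
\end{lem}

\begin{proof}
Let $x_0$ be the point in question. Choose points $x_-$ and $x_+$ on
the local geodesic, on opposite sides of $x_0$ and equally far from it.
Take them so close that the arc between them is a shortest path and
that each half of this arc lies in a cone. The turning vector is a
positive multiple of $y-x_0$, where $y=(x_-+x_+)/2\in K$. Let $y=z+c$ be
the Zariski decomposition of $y$. It is enough to show that $z=x_0$.

For $w\in X$ put
\[
f(w)=q(w-x_-)+q(w-x_+)=2q(w-y)+\tfrac12 q(x_+-x_-).
\]
Lemma~\ref{lem:distance} and the triangle inequality give
\[
f(z)\ge d(z,x_-)^2+d(z,x_+)^2\ge \tfrac12 d(x_-,x_+)^2=f(x_0),
\]
and therefore $q(z-y)\ge q(x_0-y)$. On the other hand, since
$\ip{c}{z}=0$ and $c$ is nef,
\[
q(x_0-y)=q(x_0-z)-2\ip{c}{x_0}+q(c)\ge q(x_0-z)+q(z-y).
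\]
Thus $q(x_0-z)\le 0$, and $z=x_0$ by (Z1).
\end{proof}

\begin{cor}\label{cor:turn}
Let $X$ be a fan which satisfies {\rm(Z1)} and {\rm(Z2)}, let $\sigma$ be
one of its cones, and let $\gamma$ be a unit speed closed geodesic in
$\link(\sigma,X)$, viewed as a curve in $V$. Every turning vector of
$\gamma$ is a nef part.
\end{cor}

\begin{proof}
Fix $s$. The cone over a short arc of $\gamma$ centered at $\gamma(s)$
is a flat sector, isometrically embedded in the cone over
$\link(\sigma,X)$. In this sector take a short segment through
$\gamma(s)$ perpendicular to the ray through $\gamma(s)$. As a curve in
$V$ it is given by $\beta(t)=\gamma(s)+t\gamma'(s^-)$ for $t\le0$ and by
$\beta(t)=\gamma(s)+t\gamma'(s^+)$ for $t\ge0$. If $p$ is a relative
interior point of $\sigma$ and $\varepsilon>0$ is small, then
$p+\varepsilon\beta$ is a local geodesic in $X$ by
Theorem~\ref{thm:standard}(2). Its turning vector at $0$ is
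$\varepsilon$ times the turning vector of $\gamma$ at $s$, so
Lemma~\ref{lem:turn} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed polygons}\label{sec:polygons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we set the fan aside and study closed curves of unit
vectors in $V$. The result is an identity from which the bound $2\pi$
can be read off.

\begin{defn}[Polygons]
A \emph{closed polygon of length $\ell>0$} is a continuous map
$\gamma:\R\to V$ of period $\ell$ which is smooth apart from finitely
many break points in each period, and which between break points
satisfies
\[
\gamma''=-\gamma,\qquad q(\gamma)=q(\gamma')=1.
\]
It follows that $\ip{\gamma}{\gamma'}=0$. List the break points in
increasing order as $s_i$, $i\in\Z$, with $s_{i+n}=s_i+\ell$, and let
$\mu_i$ be the turning vector at $s_i$. We allow $\mu_i=0$, so we may
assume that $n\ge1$. For $i\le j$ put
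\[
\delta_{ij}=s_j-s_i,\qquad
\psi_{ij}=\begin{cases}\ip{\mu_i}{\mu_j}&\text{if } i<j,\\
\tfrac12 q(\mu_i)&\text{if } i=j.\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:product}
For a closed polygon $\gamma$ and real numbers $t<s$,
\[
\ip{\gamma(t)}{\gamma(s)}=\cos(s-t)+
\sum_{t<s_i\le s_j<s}\psi_{ij}\,\sin(s_i-t)\,\sin(s-s_j).
\]
\end{lem}

\begin{proof}
Solving $\gamma''=-\gamma$ forward from $t$ gives
\[
\gamma(s)=\cos(s-t)\gamma(t)+\sin(s-t)\gamma'(t^+)
+\sum_{t<s_j<s}\sin(s-s_j)\mu_j,
\]
and hence
\begin{equation}\label{eq:forward}
\ip{\gamma(t)}{\gamma(s)}=\cos(s-t)
+\sum_{t<s_j<s}\sin(s-s_j)\ip{\gamma(t)}{\mu_j}.
\end{equation}
Solving backward from $s_j$ gives
\[
\gamma(t)=\cos(s_j-t)\gamma(s_j)-\sin(s_j-t)\gamma'(s_j^-)
+\sum_{t<s_i<s_j}\sin(s_i-t)\mu_i.
\]
Both one-sided velocities at $s_j$ are unit vectors orthogonal to
$\gamma(s_j)$. Thus $\ip{\gamma(s_j)}{\mu_j}=0$ and
$\ip{\gamma'(s_j^-)}{\mu_j}=-\frac12 q(\mu_j)$, so that
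\[
\ip{\gamma(t)}{\mu_j}=\sum_{t<s_i\le s_j}\psi_{ij}\sin(s_i-t).
\]
Substituting this in \eqref{eq:forward} proves the lemma.
\end{proof}

\begin{thm}\label{thm:identity}
Every closed polygon of length $\ell$ satisfies
\begin{equation}\label{eq:identity}
2\ell\sin\frac{\ell}{2}=\sum_{i=1}^{n}\
\sum_{\substack{j\ge i\\ \delta_{ij}<\ell/2}}
\psi_{ij}\Bigl(\frac{\ell}{2}-\delta_{ij}\Bigr)
\sin\Bigl(\frac{\ell}{2}-\delta_{ij}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
For $0<a<\ell$ let
\[
F(a)=\int_0^\ell\ip{\gamma(t)}{\gamma(t+a)}\,dt .
\]
Since $\gamma$ has period $\ell$ and the form is symmetric,
$F(\ell-a)=F(a)$. We compute $F$ from Lemma~\ref{lem:product}. By
periodicity, summing over all pairs $i\le j$ and integrating over one
period is the same as summing over the pairs with $1\le i\le n$ and
integrating over all $t\in\R$. The pair $(i,j)$ contributes when
$s_j-a<t<s_i$, and its contribution is $\psi_{ij}\,k(a-\delta_{ij})$,
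where
\[
k(u)=\int_0^u\sin v\,\sin(u-v)\,dv=\tfrac12(\sin u-u\cos u)
\quad\text{for } u\ge0,
\]
and $k(u)=0$ for $u\le 0$. Therefore
\[
F(a)=\ell\cos a+\sum_{i=1}^n\sum_{j\ge i}\psi_{ij}\,k(a-\delta_{ij}),
\]
with only finitely many non-zero terms. The function $k$ is
continuously differentiable, with $k'(u)=\frac12u\sin u$ for $u\ge 0$.
So $F$ is differentiable, and its symmetry gives $F'(\ell/2)=0$. This is
\eqref{eq:identity}.
\end{proof}

\begin{cor}\label{cor:fenchel}
If the turning vectors of a closed polygon satisfy
$\ip{\mu_i}{\mu_j}\le0$ for all $i$ and $j$, then its length is at least
$2\pi$. If its length equals $2\pi$, then $\ip{\mu_i}{\mu_j}=0$ whenever
$0<s_j-s_i<\pi$.
\end{cor}

\begin{proof}
When $\ell\le 2\pi$, no term on the right of \eqref{eq:identity} is
positive. The left side is positive if $\ell<2\pi$. It is zero if
$\ell=2\pi$, and then every term on the right must vanish.
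\end{proof}

\begin{exmp}[The right-angled pentagon]
Let $e_i$, $i\in\Z/5$, be a basis of unit vectors with
$\ip{e_i}{e_{i\pm1}}=0$ and $\ip{e_i}{e_{i\pm2}}=-1$. The polygon through
these vectors has length $5\pi/2$ and turning vectors
$\mu_i=e_{i-1}+e_{i+1}$. Here $\psi_{ii}=0$ and
$\psi_{i,i+1}=\psi_{i,i+2}=-1$, and both sides of \eqref{eq:identity}
equal $-5\pi/\sqrt2$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes and matrices}\label{sec:family}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we show that $N(P,G)$ is the link of a Zariski fan. We
keep the notation and the hypothesis of Theorem~B, and we allow $d=0$.
Inequalities between vectors of $\R^m$ are meant coordinatewise.

\begin{defn}[The fan $X(P,G)$]
Give $V=\R^d\times\R^m$ the form
\[
\ip{(u,t)}{(u',t')}=u\cdot u'+t^{T}Gt'.
\]
Write $\tau(t)=\sum_j t_j$, and let $\eta(w)=\max_{p\in P}w\cdot p$ be the
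support function of $P$. For $0\le\lambda\le R$ let $M(\lambda)$ be the
matrix with entries $g_{jk}+\lambda^2$. Its off-diagonal entries are
non-positive, and
\[
t^TM(\lambda)t'=t^TGt'+\lambda^2\tau(t)\tau(t').
\]
For a face $\Phi$ of $P$ and a subset $J\subset\{1,\dots,m\}$ put
\[
\sigma(\Phi,J)=\{(u,t):\ t\ge0,\ \supp t\subset J,\ u\in\tau(t)\Phi\}.
\]
These are the faces of the cone $\widehat K=\sigma(P,\{1,\dots,m\})$ over
$P\times\Delta$. Let $X=X(P,G)$ consist of the faces for which the
principal submatrix $M(h(\Phi))_J$ is positive definite. We have
$0\le h(\Phi)\le R$, and $h(\Phi)$ does not decrease when $\Phi$ is
replaced by one of its faces. Hence $X$ is closed under passing to
faces.
\end{defn}

\begin{lem}\label{lem:Z1}
The set $X$ satisfies {\rm(Z1)}. In particular the form is positive
definite on the span of each of its cones, so that $X$ is a fan with
link $N(P,G)$.
\end{lem}

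\begin{proof}
Let $x=(u,t)\in\sigma(\Phi,J)$ and $x'=(u',t')\in\sigma(\Phi',J')$ be
distinct points, where both cones belong to $X$. Put $h=h(\Phi)$ and
$h'=h(\Phi')$. If $t=t'$ then $q(x-x')=|u-u'|^2>0$. So assume that
$t\ne t'$ and, by symmetry, that $\tau(t)\ge\tau(t')$.

We claim that $|u-u'|\ge h\,\tau(t-t')$. This is clear if $\Phi=P$.
Otherwise there is a unit vector $\nu$ with $\nu\cdot p\le h$ on $P$ and
with equality on $\Phi$, and then $\nu\cdot u=h\tau(t)$ while
$\nu\cdot u'\le h\tau(t')$. It follows that
\[
q(x-x')\ge (t-t')^TM(h)(t-t').
\]
Write $t-t'=a-b$, where $a,b\ge0$ have disjoint supports. Then
$\supp a\subset J$, $\supp b\subset J'$ and $\tau(a)\ge\tau(b)$. The
right side above equals
\[
a^TM(h)a+b^TM(h')b+(h^2-h'^2)\tau(b)^2-2a^TM(h)b .
\]
The first two terms have positive sum, by the definition of $X$.
Because the supports of $a$ and $b$ are disjoint,
\[
-a^TM(h)b\ge(R^2-h^2)\tau(a)\tau(b)\ge(R^2-h^2)\tau(b)^2 .
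\]
So the last two terms have sum at least
$(2R^2-h^2-h'^2)\tau(b)^2\ge0$. This proves (Z1). The final assertion
holds because every vector in the span of a cone is a difference of two
points of that cone.
\end{proof}

\begin{defn}[Admissible vectors]
Call $(w,s)\in V$ \emph{admissible} if $s\ge0$ and there is a number
$\lambda\in[0,R]$ with
\[
|w|\le\lambda\,\tau(s),\qquad \eta(w)\le\lambda^2\tau(s),\qquad
M(\lambda)s\le0 .
\]
The admissible vectors form a closed set.
\end{defn}

\begin{lem}\label{lem:Z3}
Admissible vectors are nef, and any two of them have non-positive
product.
\end{lem}

\begin{proof}
Let $(w,s)$ be admissible with parameter $\lambda$. If
$(u,t)\in\widehat K$, then $w\cdot u\le\eta(w)\tau(t)$, so
\[
\ip{(w,s)}{(u,t)}\le\lambda^2\tau(s)\tau(t)+t^TGs=t^TM(\lambda)s\le0 .
\]
Let $(w',s')$ be admissible with parameter $\lambda'$. By symmetry we
may assume that $\lambda'\le\lambda$, and then
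\[
\ip{(w,s)}{(w',s')}\le\lambda\lambda'\tau(s)\tau(s')+s'^TGs
\le s'^TM(\lambda)s\le0.\qedhere
\]
\end{proof}

It remains to construct decompositions. The case $d=0$ is the linear
algebra behind Zariski's theorem. We include Bauer's proof
\cite{Ba,BaCaKe}, since we need the extremal property that it gives.

\begin{lem}[Zariski, Bauer]\label{lem:bauer}
Let $M$ be a symmetric matrix with non-positive off-diagonal entries
and let $t\ge0$. The set $D=\{s:\ 0\le s\le t,\ Ms\le0\}$ has a greatest
element $s$. If $J=\supp(t-s)$, then $Ms$ vanishes on $J$ and $M_J$ is
positive definite.
\end{lem}

\begin{proof}
Increasing one coordinate of $s$ does not increase any other coordinate
of $Ms$. Hence the compact set $D$, which contains $0$, is closed under
coordinatewise maxima, and so it has a greatest element $s$. For the
same reason, if $(Ms)_j<0$ for some $j\in J$, then $s_j$ could be
increased within $D$. Finally, suppose that the least eigenvalue of
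$M_J$ is not positive. By the Perron--Frobenius theorem it has an
eigenvector $v\ge0$. Extended by zeros, this vector satisfies $Mv\le0$.
Then $s+\varepsilon v\in D$ for small $\varepsilon>0$, which is
impossible.
\end{proof}

The next lemma describes how this solution varies with $\lambda$. It can
jump at the values of $\lambda$ where a principal submatrix of
$M(\lambda)$ is singular.

\begin{lem}\label{lem:jumps}
Fix $t\ge0$, and let $s_\lambda$ be the vector given by
Lemma~\ref{lem:bauer} for $M(\lambda)$. Then $s_\lambda$ is
non-increasing and continuous from the left in $\lambda$. For
$\lambda<R$ let $s_\lambda^+$ be its limit from the right. Every $s$ on
the segment from $s_\lambda$ to $s_\lambda^+$ satisfies
\begin{equation}\label{eq:compl}
0\le s\le t,\qquad M(\lambda)s\le0,\qquad (t-s)^TM(\lambda)s=0 .
\end{equation}
\end{lem}

\begin{proof}
The set $D$ of Lemma~\ref{lem:bauer} shrinks as $\lambda$ grows, so
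$s_\lambda$ is non-increasing. Both one-sided limits at $\lambda$ belong
to the set $D$ for $M(\lambda)$. The limit from the left is at least
$s_\lambda$ and hence equal to it. Since $D$ is convex, the first two
conditions in \eqref{eq:compl} hold along the segment.

Let $J=\supp(t-s_\lambda^+)$. For $\lambda'>\lambda$ we have
$J\subset\supp(t-s_{\lambda'})$. Letting $\lambda'$ decrease to $\lambda$
in Lemma~\ref{lem:bauer}, we see that $M(\lambda)_J$ is positive
semidefinite and that $M(\lambda)s_\lambda^+$ vanishes on $J$. The vector
$v=s_\lambda-s_\lambda^+$ is non-negative and supported in $J$, so
\[
v^TM(\lambda)v=v^TM(\lambda)s_\lambda\le0 .
\]
Semidefiniteness now forces $M(\lambda)v$ to vanish on $J$. Thus for each
$s$ on the segment, $M(\lambda)s$ vanishes on $J$, and $J$ contains the
support of $t-s$.
\end{proof}

\begin{lem}\label{lem:Z2}
Every $y\in\widehat K$ can be written as $x+c$ with $x\in X$, with $c$
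admissible, and with $\ip{x}{c}=0$.
\end{lem}

\begin{proof}
Let $y=(u,t)$ and $T=\tau(t)$. In any such expression the second
coordinate of $x$ lies between $0$ and $t$, so $x$ stays bounded when
$y$ does. The vectors which have such an expression therefore form a
closed set, and we may assume that $y$ is an interior point of
$\widehat K$. Then $T>0$ and $u$ is an interior point of $TP$.

{\bf Step 1:} We first split $u$. For $0\le\theta\le T$ let $u_\theta$ be
the point of $(T-\theta)P$ nearest to $u$, and let $w_\theta=u-u_\theta$.
These vectors depend continuously on $\theta$, and $w_\theta=0$ when
$\theta$ is small. The nearest point satisfies
\begin{equation}\label{eq:nearest}
w_\theta\cdot u_\theta=(T-\theta)\,\eta(w_\theta).
\end{equation}
If $w_\theta\ne0$, then $w_\theta\cdot u<T\eta(w_\theta)$, and
subtracting \eqref{eq:nearest} gives
\begin{equation}\label{eq:strict}
|w_\theta|^2<\theta\,\eta(w_\theta).
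\end{equation}
Define $H(\theta)=\sqrt{\eta(w_\theta)/\theta}$, with $H(0)=0$. This
function is continuous and vanishes exactly where $w_\theta$ does. Since
$\eta(w)\le R|w|$, inequality \eqref{eq:strict} shows that
$|w_\theta|<\theta R$ and $H(\theta)<R$ whenever $w_\theta\ne0$.

{\bf Step 2:} Next we find $\lambda\in[0,R]$ and a vector $s$ which
satisfy \eqref{eq:compl} and
\begin{equation}\label{eq:match}
H(\tau(s))=\lambda .
\end{equation}
If $H(\tau(s_0))=0$, take $\lambda=0$ and $s=s_0$, and call this the
trivial case. Otherwise $R>0$ and $H<R$ everywhere. Let $\lambda$ be the
supremum of those $\lambda'\in[0,R]$ with
$H(\tau(s_{\lambda'}))\ge\lambda'$. Continuity from the left gives
$H(\tau(s_\lambda))\ge\lambda$. In particular $\lambda<R$, and the
definition of $\lambda$ gives $H(\tau(s_\lambda^+))\le\lambda$. Let $s$ be
the first point of the segment from $s_\lambda$ to $s_\lambda^+$ at which
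\eqref{eq:match} holds. It satisfies \eqref{eq:compl} by
Lemma~\ref{lem:jumps}.

{\bf Step 3:} Put $\theta=\tau(s)$, $x=(u_\theta,t-s)$ and
$c=(w_\theta,s)$, so that $y=x+c$. Equation \eqref{eq:match} says that
$\eta(w_\theta)=\lambda^2\theta$, and then \eqref{eq:strict} gives
$|w_\theta|\le\lambda\theta$, with strict inequality if $w_\theta\neq0$.
Hence $c$ is admissible. By \eqref{eq:nearest} and \eqref{eq:compl},
\[
\ip{x}{c}=\lambda^2\theta\,(T-\theta)+(t-s)^TGs=(t-s)^TM(\lambda)s=0 .
\]

{\bf Step 4:} Finally we check that $x\in X$. Let $J=\supp(t-s)$. In the
trivial case $M(0)_J$ is positive definite and $x\in\sigma(P,J)$, so we
are done.

In the other case we claim that $u_\theta\in(T-\theta)\Phi$ for some face
$\Phi$ with $h(\Phi)>\lambda$. If $\lambda>0$, then $w_\theta\ne0$. Let
$\Phi$ be the face of $P$ on which $w_\theta\cdot p$ is greatest. Then
$u_\theta\in(T-\theta)\Phi$ by \eqref{eq:nearest}, and
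\[
h(\Phi)\ge\frac{\eta(w_\theta)}{|w_\theta|}
=\frac{\lambda^2\theta}{|w_\theta|}>\lambda .
\]
If $\lambda=0$, then $w_\theta=0$ and $s\neq s_0$. The earlier points of
the segment have larger coordinate sum, so $\theta<T$, and by the choice
of $s$ we have $w_{\theta'}\ne0$ for $\theta'$ slightly larger than
$\theta$. Thus $u=u_\theta$ lies on the boundary of $(T-\theta)P$. Every
proper face $\Phi$ has $h(\Phi)>0$, so the claim holds here too.

It follows that $s\ge s_\lambda^+\ge s_{h(\Phi)}$. Hence $J$ is contained
in $\supp(t-s_{h(\Phi)})$, and $M(h(\Phi))_J$ is positive definite by
Lemma~\ref{lem:bauer}. Therefore $x\in\sigma(\Phi,J)\subset X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Main Theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Both theorems of the introduction now follow quickly.

\begin{thmA}
Every Zariski fan is $\cat(0)$ in its intrinsic metric, and its link is
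$\cat(1)$. Whether a given fan is a Zariski fan can be decided by
linear programming.
\end{thmA}

\begin{proof}
Let $X$ be a Zariski fan and let $\gamma$ be a closed geodesic in one of
the complexes $\link(\sigma,X)$. By Theorem~\ref{thm:standard}(1) it is a
closed polygon in $V$. Its turning vectors are nef parts by
Corollary~\ref{cor:turn}, so their products are non-positive by (Z3).
By Corollary~\ref{cor:fenchel} its length is at least $2\pi$. The first
assertion now follows from Theorem~\ref{thm:standard}(3).

For the second we use Lemma~\ref{lem:test}, and compute in the ordered
field generated by the coefficients of the form and of the rays of $X$.
Condition (1) fails exactly when one can choose a defining inequality
of each $K_\sigma$ so that some point of $K$ violates all of the chosen
inequalities. This is a finite list of linear feasibility problems.
Conditions (2) and (3) can be checked on finite generating sets of
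polyhedral cones.
\end{proof}

Combining this with Theorem~\ref{thm:standard}(4) gives a test for
arbitrary curvature.

\begin{cor}
A complex built from finitely many isometry types of cells of curvature
$\kappa$ is locally $\cat(\kappa)$ provided that each of its vertex links
is isometric to the link of a Zariski fan.
\end{cor}

The identity \eqref{eq:identity} also restricts the borderline case.

\begin{cor}
If the link of a Zariski fan $X$ contains a closed geodesic of length
$2\pi$, then either $X$ contains a line of $V$, or there are non-zero nef
parts $c$ and $c'$, possibly equal, with $\ip{c}{c'}=0$.
\end{cor}

\begin{proof}
Suppose that there are no such $c$ and $c'$. By
Corollaries~\ref{cor:turn} and~\ref{cor:fenchel}, any two points at which
the closed geodesic $\gamma$ has a non-zero turning vector are at least
$\pi$ apart. So $\gamma''=-\gamma$ on some interval $(s,s+\pi)$, and
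$\gamma(s+\pi)=-\gamma(s)$.
\end{proof}

\begin{thmB}
If $g_{jk}\le -R^2$ whenever $j\ne k$, then $N(P,G)$ is $\cat(1)$.
\end{thmB}

\begin{proof}
By Lemma~\ref{lem:Z1}, $N(P,G)$ is the link of the fan $X(P,G)$, and
this fan satisfies (Z1). Its convex hull lies in $\widehat K$, so
Lemmas~\ref{lem:Z3} and~\ref{lem:Z2} give (Z2). Decompositions are unique
by Lemma~\ref{lem:pieces}, so every nef part is admissible, and
Lemma~\ref{lem:Z3} gives (Z3). Now apply Theorem~A.
\end{proof}

We end by identifying the two classical cases and one intermediate
case.

\begin{exmp}[Moussong's lemma]
Let $L$ be a finite spherical simplicial complex whose edges have length
at least $\pi/2$. Put $g_{jj}=1$, let $g_{jk}$ be the cosine of the length
of the edge from $j$ to $k$, and put $g_{jk}=-1$ when there is no such
edge. Take $d=0$ and $R=0$. Then $N(P,G)$ is the complex of positive
definite principal submatrices of $G$. It equals $L$ exactly when $L$ is
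a metric flag complex, and so metric flag complexes are $\cat(1)$.
\end{exmp}

\begin{exmp}[Polar duals]
Take $m=1$ and $G=(-1)$, so that $V$ is Minkowski space. Let $Q$ be an
intersection of finitely many half-spaces of hyperbolic $d$-space with
non-empty interior. In a Klein model centered at an interior point of
$Q$ we can write
\[
Q=\{z:\ |z|<1 \text{ and } z\cdot p\le1 \text{ for all } p\in P\}
\]
for a polytope $P$ with the origin in its interior. A proper face $\Phi$
of $P$ is dual to a face of $Q$ exactly when it lies in a supporting
hyperplane $z\cdot p=1$ with $|z|<1$, that is, when $h(\Phi)>1$. The cone
over $\Phi$ is then the cone of outward normals along that face of $Q$.
Hence $N(P,G)$ is the polar dual of $Q$.
\end{exmp}

\begin{exmp}[Short edges and large signature]
Let $\Gamma$ be any non-empty finite flag complex and let $P$ be a
regular $n$-gon inscribed in the unit circle. Take $n$ so large that
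$(\dim\Gamma+1)\sin^2(\pi/n)<1$. Put $g_{jj}=0$, put $g_{jk}=-1$ for
adjacent vertices of $\Gamma$, and put $g_{jk}=-2$ otherwise. The vertices
of $P$ have $h=1$ and its edges have $h=\cos(\pi/n)$. On a simplex $J$ of
$\Gamma$ the least eigenvalue of $M(h)_J$ is $1-(1-h^2)|J|$, while on a
pair of non-adjacent vertices $M(h)$ is never positive definite. Thus
$N(P,G)=\partial P\times\Gamma$.

The result is a $\cat(1)$ metric on the product of a circle with
$\Gamma$, with edges of lengths $2\pi/n$ and $\pi/2$. It can be viewed as
a polyhedral counterpart of the warped products of Alexander and Bishop
\cite{AlBi}. The essential circles $\partial P\times\{j\}$ have length
exactly $2\pi$, so the bound is attained. If $\Gamma$ is the join of $b$
copies of a three-point set, then the form is negative definite on the
span of the indicator vectors of these copies, so it has at least $b$
negative squares.
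\end{exmp}

Condition (Z3) entered the proof of Theorem~A only through the signs of
the terms in \eqref{eq:identity}. The identity itself holds for every
closed geodesic in the link of every fan, and a proof that the sum is
not positive need not go term by term. This suggests the following.

\begin{prob}
Which $\cat(1)$ complexes are links of Zariski fans? Is there a weaker
condition on nef parts, still checkable by linear programming, which
controls the sum in \eqref{eq:identity} and applies to the diagonal links
of the noncrossing partition lattices?
\end{prob}

\end{document}
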